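\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inn}[2]{\left\langle#1, #2\right\rangle}

\begin{document}

\title{Symmetrized Talagrand Inequalities without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the symmetrized Talagrand inequality, with the sharp constant, for every uniformly log-concave reference measure on $\R^n$ and every pair of probability measures with finite second moments.
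None of the three measures has to be symmetric or smooth, and their barycenters enter through a single explicit term.
We also prove the corresponding inequality for Wasserstein barycenters and determine all cases of equality.
As applications, we obtain a concentration inequality and remove the evenness assumptions from Klartag's weighted functional Blaschke-Santal\'o inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kappa>0$. We call a probability measure $m=e^{-V}\Lc^n$ on $\R^n$ {\it $\kappa$-log-concave} if $V-\kappa|\cdot|^2/2$ is a lower semicontinuous convex function with values in $\R\cup\{+\infty\}$.
Such a measure satisfies the Talagrand inequality $\frac12W_2^2(\mu,m)\le\frac1\kappa\Ent_m(\mu)$ for all $\mu\in P_2(\R^n)$.
Here $P_2(\R^n)$ denotes the probability measures with finite second moment, $W_2$ the Wasserstein distance, and $\Ent_m$ the relative entropy.
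With the triangle inequality, this gives
\begin{equation}\label{eq:C}
\frac12W_2^2(\mu,\nu)\le C\,(\Ent_m(\mu)+\Ent_m(\nu))
\end{equation}
with $C=2/\kappa$. Fathi found that the factor $2$ can be removed in two situations. We write $\bary(\mu):=\int x\,d\mu(x)$.

\begin{Thm}[\cite{F}]\label{Fathi}
Inequality \eqref{eq:C} holds with $C=1/\kappa$ in each of the following cases.
\begin{description}
\item{(1)} $m$ is smooth and $\kappa$-log-concave, and both $m$ and $\nu$ are symmetric.
\item{(2)} $m$ is the standard Gaussian measure $\gamma_n$, $\kappa=1$, and $\bary(\nu)=0$.
\end{description}
\end{Thm}

Tsuji \cite{T} set out to prove \eqref{eq:C} for measures that are neither Gaussian nor symmetric, under the condition $\bary(\mu)=\bary(\nu)$.
His main theorems strengthen the displacement convexity of the entropy between smooth measures $\mu=e^{-V_0}\Lc^n$ and $\nu=e^{-V_1}\Lc^n$ with the same barycenter. They yield \eqref{eq:C} with
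\begin{equation}\label{eq:Tsuji}
C=\frac{2}{\kappa+C_\mu\min\{1,\kappa_1/\kappa_0\}}
\qquad\text{or}\qquad
C=\frac1\kappa\cdot\frac{2}{1+\min\{\kappa_0,\kappa_1\}/\kappa'}.
\end{equation}
The first constant requires $\nabla^2V_0\le\kappa_0$, $\nabla^2V_1\ge\kappa_1>0$ and a Poincar\'e inequality for $\mu$ with spectral gap $C_\mu$.
The second requires $\nabla^2V\le\kappa'$ and $\nabla^2V_i\ge\kappa_i>0$.
He deduces the value $1/\kappa$ when $\mu$ and $\nu$ are, in a precise sense, at least as log-concave as $m$.

Our main theorem gives the value $1/\kappa$ with all of these assumptions removed.
We denote by $\gamma(a,\Sigma)$ the Gaussian measure with mean $a$ and covariance $\Sigma$.

\begin{Thm}\label{MT1}
Let $m$ be a $\kappa$-log-concave probability measure on $\R^n$. Then for all $\mu,\nu\in P_2(\R^n)$,
\begin{equation}\label{eq:MT1}
\frac12W_2^2(\mu,\nu)\le\frac1\kappa(\Ent_m(\mu)+\Ent_m(\nu))-\inn{\bary(\mu)-\bary(m)}{\bary(\nu)-\bary(m)}.
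\end{equation}
Equality holds if and only if there is an orthogonal decomposition $\R^n=E\oplus E^\perp$ (either summand may be trivial) in which
\[
m=\gamma(c,\kappa^{-1}I)\otimes m',\qquad
\mu=\gamma(a_1,\kappa^{-1}\Sigma)\otimes m',\qquad
\nu=\gamma(a_2,\kappa^{-1}\Sigma^{-1})\otimes m',
\]
where $c,a_1,a_2\in E$, $\Sigma$ is positive definite on $E$, and $m'$ is a probability measure on $E^\perp$.
\end{Thm}

\begin{Cor}\label{MC}
For every $\kappa$-log-concave $m$, inequality \eqref{eq:C} holds with $C=1/\kappa$ whenever $\bary(\mu)=\bary(\nu)$. It also holds for all $\mu$ whenever $\bary(\nu)=\bary(m)$.
\end{Cor}

The first assertion is the inequality aimed at in \cite{T}, and the second contains both parts of Theorem \ref{Fathi}.
The Gaussian equality cases show that $1/\kappa$ cannot be lowered.
(The constants \eqref{eq:Tsuji} can be smaller than $1/\kappa$ when $\mu$ and $\nu$ are more concentrated than $m$. We do not pursue that regime. For recent results on geodesics with uniformly log-concave endpoints, see \cite{GMW,HZ}.)

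Theorem \ref{MT1} is the case $N=2$ of an inequality for Wasserstein barycenters.
For $N\ge2$ and weights $\lambda_1,\dots,\lambda_N>0$ with $\sum_i\lambda_i=1$, put
\[
\Bc_\lambda(\mu_1,\dots,\mu_N):=\inf_{\nu\in P_2(\R^n)}\sum_{i=1}^N\lambda_iW_2^2(\mu_i,\nu).
\]

\begin{Thm}\label{MT2}
Let $m$ be $\kappa$-log-concave, let $\mu_1,\dots,\mu_N\in P_2(\R^n)$, and set $b_i:=\bary(\mu_i)-\bary(m)$. Then
\begin{equation}\label{eq:MT2}
\frac12\Bc_\lambda(\mu_1,\dots,\mu_N)\le\frac1\kappa\sum_{i=1}^N\lambda_i(1-\lambda_i)\Ent_m(\mu_i)-\sum_{i<j}\lambda_i\lambda_j\inn{b_i}{b_j}.
\end{equation}
For $N\ge3$, equality holds if and only if there is an orthogonal decomposition $\R^n=E\oplus E^\perp$ in which $m=\gamma(c,\kappa^{-1}I)\otimes m'$ and $\mu_i=\gamma(a_i,\kappa^{-1}I)\otimes m'$ for all $i$.
\end{Thm}

As in \cite{T}, a strengthened convexity of the entropy $\Ent$ with respect to $\Lc^n$ lies behind these results. Our version needs no curvature bounds at the endpoints.

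\begin{Thm}\label{MT3}
Let $\mu_0,\mu_1\in P_2(\R^n)$ have finite entropy and the same barycenter, and let $\mu_{1/2}$ be the midpoint of the geodesic joining them. Then for every $\kappa>0$ and every $\kappa$-log-concave $m$,
\[
\Ent(\mu_{1/2})\le\frac12\Ent(\mu_0)+\frac12\Ent(\mu_1)-\frac\kappa8W_2^2(\mu_0,\mu_1)+\Ent_m(\mu_{1/2}).
\]
\end{Thm}

Thus $\Ent$ is $\kappa$-convex at the midpoint, up to the relative entropy between $\mu_{1/2}$ and the class of $\kappa$-log-concave measures.
Equality holds for $\mu_0=\gamma(0,\Sigma)$, $\mu_1=\gamma(0,\Sigma^{-1})$, $m=\gamma_n$ and $\kappa=1$.

We now compare these theorems with earlier work.
For $m=\gamma_n$, inequality \eqref{eq:MT1} is the form of Fathi's theorem given in \cite[Section 3]{T}; see \cite{CFM} for a stochastic proof.
The Gaussian case of \eqref{eq:MT2} goes back to a conjecture of Kolesnikov and Werner \cite{KW}, who treated unconditional measures.
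It was proved by Nakamura and Tsuji \cite{NT2} for symmetric measures and equal weights, and by Courtade and Wang \cite{CW} in general, together with its equality cases.
On the real line, \cite[Section 5.3]{T} treats non-symmetric $m$ with a different correction term, which involves the mode of $m$ and the transport maps.

In higher dimensions, the usual passage from $\gamma_n$ to other reference measures is Caffarelli's contraction theorem. It is used in this way in Klartag's weighted Santal\'o inequality \cite{K}, and a hyperbolic version of it underlies Rotem's recent solution of Cordero-Erausquin's conjecture for even log-concave measures \cite{R}.
This method needs symmetry, because the pull-back of a centered measure by a nonlinear contraction need not be centered.
To our knowledge, Corollary \ref{MC} was previously known in the stated generality only for Gaussian $m$.

Our proof has two parts.
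The first regards an optimal plan as the graph of a $1$-Lipschitz map $u$, and bounds the entropies in terms of the pseudo-Euclidean volume element $\sqrt{\det(I-\nabla u^{\top}\nabla u)}$.
This point of view is due to Kim, McCann and Warren \cite{KMW} and Pass \cite{P}.
Chen, Li, Xi and Xu \cite{CLXX} used it to prove the many-body Blaschke-Santal\'o inequality for symmetric sets, and our Section \ref{sec:graph} is a weighted, entropic version of their reduction.

The second part, Theorem \ref{key}, is the main new ingredient.
It bounds the variance of an arbitrary $1$-Lipschitz map by a relative entropy and the logarithm of the volume element. Since variance ignores additive constants, no centering is needed.
For $m=\gamma_n$ and odd $u$, the underlying integral bound follows from the volume estimate of \cite{CLXX}, which is proved with maximal submanifolds.
The general statement was suggested by Huisken's monotonicity formula \cite{H} and spacelike mean curvature flow \cite{LL}, but we prove it with the linear heat equation and a maximum principle.
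Heat flow was brought to the Santal\'o inequality by Nakamura and Tsuji \cite{NT1}, and optimizing over a translation along the flow is an idea used by Cordero-Erausquin, Fradelizi and Langharst \cite{CFL} for a different functional.

Section 2 collects standard facts. Section 3 proves the inequality for $1$-Lipschitz maps and identifies its equality cases. The main theorems are proved in Section 4. Section 5 applies them to concentration of measure and to the Blaschke-Santal\'o inequality.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\nabla u$ for the Jacobian matrix of a map $u$.
For a random vector $X$ we put $\Var(X):=\tr\Cov(X)$, and $\Var_\rho(u)$ means $\Var(u(X))$ with $X\sim\rho$.

For $\mu=f\Lc^n\in P_2(\R^n)$ we set $\Ent(\mu):=\int f\log f\,dx\in(-\infty,\infty]$, and $\Ent(\mu):=\infty$ if $\mu$ has no density.
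If $m=e^{-V}\Lc^n$ is $\kappa$-log-concave, then $\Ent_m(\mu)=\Ent(\mu)+\int V\,d\mu$, and both terms are greater than $-\infty$.

We use Rademacher's theorem, Kirszbraun's extension theorem and the area formula freely. We also use that two Lipschitz maps which agree on a measurable set have the same derivative almost everywhere on it (see \cite{Fed}).

\subsection{Optimal transport theory}

Let $\mu_1,\dots,\mu_N\in P_2(\R^n)$. It is known \cite{AC} that
\begin{equation}\label{eq:mm}
\Bc_\lambda(\mu_1,\dots,\mu_N)=\min\E\sum_i\lambda_i|X_i-\bar X|^2,\qquad \bar X:=\sum_i\lambda_iX_i,
\end{equation}
where the minimum runs over all $X=(X_1,\dots,X_N)$ with $X_i\sim\mu_i$. We call a minimizer an {\it optimal coupling}.
For $N=2$, \eqref{eq:mm} equals $\lambda_1\lambda_2W_2^2(\mu_1,\mu_2)$.
We shall use the identity
\begin{equation}\label{eq:cost}
\sum_i\lambda_i|x_i-\bar x|^2=\sum_i\lambda_i(1-\lambda_i)|x_i|^2-\sum_{i\ne j}\lambda_i\lambda_j\inn{x_i}{x_j}.
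\end{equation}
The next two lemmas are standard, and we include their short proofs.

\begin{Lem}\label{structure}
Let $X$ be an optimal coupling. For each $i$ there is a map $T_i:\R^n\to\R^n$, the gradient of a convex function, such that $X_i=T_i(\bar X)$ almost surely and
\begin{equation}\label{eq:coco}
\inn{T_i(z)-T_i(z')}{z-z'}\ge\lambda_i|T_i(z)-T_i(z')|^2\qquad(z,z'\in\R^n).
\end{equation}
In particular, $T_i$ is Lipschitz.
\end{Lem}

\begin{proof}
Put $Y_i:=\sum_{j\ne i}\lambda_jX_j$. The pair $(X_i,Y_i)$ maximizes $\E\inn{X_i}{Y_i}$ among couplings of its marginals.
Otherwise we could glue a better coupling to $(X_j)_{j\ne i}$ along $Y_i$, and by \eqref{eq:cost} this would lower the cost.
Hence $Y_i\in\partial\psi_i(X_i)$ almost surely for a proper lower semicontinuous convex function $\psi_i$ \cite[Theorem 2.12]{V}.
It follows that $\bar X\in\partial(\psi_i+\lambda_i|\cdot|^2/2)(X_i)$.
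The Legendre transform of the $\lambda_i$-convex function $\psi_i+\lambda_i|\cdot|^2/2$ is finite and differentiable everywhere, and its gradient $T_i$ has the required properties.
\end{proof}

\begin{Lem}\label{change}
Let $\rho\in P_2(\R^n)$, let $H:\R^n\to\R^n$ be Lipschitz, and suppose that $\mu:=H_\#\rho$ has finite entropy. Then $\rho$ has finite entropy, $\log|\det\nabla H|\in L^1(\rho)$, and
\[
\Ent(\rho)-\int\log|\det\nabla H|\,d\rho\le\Ent(\mu).
\]
\end{Lem}

\begin{proof}
The map $H$ sends null sets, as well as the set $\{\det\nabla H=0\}$, to null sets. Since $\mu$ has a density $f$, it follows that $\rho$ has a density $r$ and that $\det\nabla H\ne0$ $\rho$-a.e.
By the area formula, $f(x)$ is for a.e.\ $x$ the sum of $r(z)/|\det\nabla H(z)|$ over the regular points $z\in H^{-1}(x)$. Therefore
\[
\log r-\log|\det\nabla H|\le\log f\circ H\qquad\rho\text{-a.e.}
\]
The right hand side is in $L^1(\rho)$, the negative part of $\log r$ is in $L^1(\rho)$, and $\log|\det\nabla H|$ is bounded above. So all three terms are integrable, and we integrate.
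\end{proof}

\subsection{Log-concave measures}

We use two classical theorems.
Pr\'ekopa's theorem states that marginals of log-concave functions are log-concave (see \cite{BL}).
Caffarelli's theorem states that every $1$-log-concave measure is the image of $\gamma_n$ under the gradient of a convex function $\varphi$ with $0\le\nabla^2\varphi\le I$ (\cite{C}, see also \cite{FGP}). The latter is needed only for the cases of equality.

For a $1$-log-concave measure $m$ and $v\in\R^n$, put
\[
\Lambda(v):=\log\int e^{\inn vx}dm(x),\qquad m_v:=e^{\inn v\cdot-\Lambda(v)}m,\qquad E_m:=\ker(I-\Cov(m)).
\]
Each $m_v$ is again $1$-log-concave. The following facts are well known (compare \cite{DF}).

\begin{Lem}\label{tilt}
Let $m$ be $1$-log-concave.
\begin{description}
\item{(1)} We have $\Cov(m)\le I$ and $\Lambda(v)\le\inn v{\bary(m)}+|v|^2/2$. Equality in the latter implies $v\in E_m$.
\item{(2)} On $E_m\oplus E_m^\perp$ we have $m=\gamma(c,I)\otimes m'$, where $m'$ is $1$-log-concave and $E_{m'}=\{0\}$.
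\end{description}
\end{Lem}

\begin{proof}
(1) Write $m=e^{-W-|x|^2/2}\Lc^n$ with $W$ convex. By Pr\'ekopa's theorem, the function $\Lambda(v)-|v|^2/2=\log\int e^{-W(x)-|x-v|^2/2}dx$ is concave. At $v=0$ its value is $0$, its gradient is $\bary(m)$, and its Hessian is $\Cov(m)-I$. This gives both inequalities. In the case of equality, this concave function is affine on the segment $[0,v]$, so $v\in E_m$.

(2) Let $\varphi$ be as in Caffarelli's theorem and let $\theta\in E_m$. The Gaussian Poincar\'e inequality gives
\[
|\theta|^2=\Var_{\gamma_n}(\inn{\nabla\varphi}\theta)\le\int|\nabla^2\varphi\,\theta|^2d\gamma_n\le|\theta|^2.
\]
Hence $\nabla^2\varphi\,\theta=\theta$ a.e. Since $\nabla^2\varphi$ is symmetric, $\nabla\varphi$ is the product of a translation of $E_m$ and a map of $E_m^\perp$. The claim follows.
\end{proof}

\section{An entropy inequality for 1-Lipschitz maps}

For a $k\times n$ matrix $A$ with $\|A\|\le1$, set
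\[
\Psi(A):=-\log\det(I-A^\top A)\in[0,\infty].
\]
The following theorem is the key to all our results.

\begin{Thm}\label{key}
Let $m$ be $\kappa$-log-concave on $\R^n$ and let $u:\R^n\to\R^k$ be $1$-Lipschitz. Then every $\rho\in P_2(\R^n)$ with $\Ent_m(\rho)<\infty$ satisfies
\begin{equation}\label{eq:key}
\kappa\Var_\rho(u)+\kappa|\bary(\rho)-\bary(m)|^2\le2\Ent_m(\rho)+\int\Psi(\nabla u)\,d\rho.
\end{equation}
\end{Thm}

\subsection{A covariance lemma}

Let $(X,U)$ be a square integrable random vector in $\R^n\times\R^k$. Define
\begin{equation}\label{eq:LS}
L:=\Cov(X,U)(\Cov(U)+I)^{-1},\qquad S:=\Cov(X)-L(\Cov(U)+I)L^\top,\qquad Y:=X-LU.
\end{equation}
The definition of $L$ gives $\Cov(Y,U)=L$. Substituting $X=Y+LU$, we find
\begin{equation}\label{eq:Sid}
S=\Cov(Y)+LL^\top=\Cov(X,Y),\qquad\Cov(X)=S+LL^\top+L\Cov(U)L^\top.
\end{equation}

\begin{Lem}\label{cov}
If $S\le I$, then $\|L\|<1$ and
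\[
\Var(X)-\Var(U)\le\tr S.
\]
If moreover equality holds, then $U-\E U=L^\top(X-\E X)$ almost surely, and $S\theta=\theta$ for all $\theta$ in the range of $L$.
\end{Lem}

\begin{proof}
We may assume that $X$ and $U$ are centered.
Take a singular value decomposition of $L$: an orthonormal basis $e_1,\dots,e_k$ of $\R^k$ and numbers $\sigma_j\ge0$ such that $Le_j=0$ if $\sigma_j=0$, while $Le_j=\sigma_j\theta_j$ and $L^\top\theta_j=\sigma_je_j$ with orthonormal vectors $\theta_j$ if $\sigma_j>0$.
Put $U_j:=\inn U{e_j}$. By \eqref{eq:Sid},
\begin{equation}\label{eq:sum}
\tr S-\Var(X)+\Var(U)=\sum_{j=1}^k\left((1-\sigma_j^2)\E U_j^2-\sigma_j^2\right).
\end{equation}
A term with $\sigma_j=0$ is clearly nonnegative. If $\sigma_j>0$, then $Y_j:=\inn Y{\theta_j}$ satisfies
\[
\E[Y_jU_j]=\sigma_j,\qquad\E Y_j^2=\inn{S\theta_j}{\theta_j}-\sigma_j^2\le1-\sigma_j^2.
\]
The Cauchy-Schwarz inequality gives $\sigma_j^2\le(1-\sigma_j^2)\E U_j^2$. So $\sigma_j<1$, and this term is nonnegative as well.

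Suppose that \eqref{eq:sum} vanishes. If $\sigma_j=0$, then $U_j=0$.
If $\sigma_j>0$, then $\inn{S\theta_j}{\theta_j}=1$, so $S\theta_j=\theta_j$. Equality in the Cauchy-Schwarz inequality also gives $Y_j=\sigma_j^{-1}(1-\sigma_j^2)U_j$, whence $\inn X{\theta_j}=Y_j+\sigma_jU_j=U_j/\sigma_j$.
In both cases $U_j=\inn X{Le_j}$.
\end{proof}

\subsection{A maximum principle}

\begin{Prop}\label{maxp}
Let $W:\R^n\to\R$ be convex and $\ell$-Lipschitz, and let $u\in C_c^1(\R^n;\R^k)$ satisfy $\|\nabla u\|\le\theta<1$. Put $J:=\sqrt{\det(I-\nabla u^\top\nabla u)}$. Then
\[
\min_{a\in\R^k}\int e^{|u-a|^2/2}\,J\,e^{-W}d\gamma_n\le\int e^{-W}d\gamma_n.
\]
\end{Prop}

\begin{proof}
For $t>0$, $z\in\R^n$ and $a\in\R^k$, define
\begin{align*}
f(t,z,a)&:=\log\int\exp\left(\frac{|u(x)-a|^2-|x-z|^2}{2t}\right)J(x)e^{-W(x)}\frac{dx}{(2\pi t)^{n/2}},\\
g_0(t,z)&:=\log\int\exp\left(-\frac{|x-z|^2}{2t}\right)e^{-W(x)}\frac{dx}{(2\pi t)^{n/2}}.
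\end{align*}
Both functions are smooth, since $u$ is bounded and $W$ is Lipschitz.
The function $g_0$ is concave in $z$ by Pr\'ekopa's theorem. As $e^{g_0}$ solves the heat equation,
\begin{equation}\label{eq:g0}
\partial_tg_0=\tfrac12(\Delta g_0+|\nabla g_0|^2).
\end{equation}
We shall prove that $g(t,z):=\min_af(t,z,a)$ satisfies $g\le g_0$ on $(0,1]\times\R^n$. The proposition is the case $(t,z)=(1,0)$.

{\bf Step 1.} We show that $g$ is smooth and that
\begin{equation}\label{eq:sub}
\partial_tg\le\tfrac12(\Delta g+|\nabla g|^2)\quad\text{at every point where }\nabla^2g\le0.
\end{equation}
Let $X$ have density proportional to the integrand defining $f(t,z,a)$, and let $U:=u(X)$. Differentiation under the integral gives
\begin{gather*}
\nabla_zf=\frac{\E X-z}t,\qquad\nabla_af=\frac{a-\E U}t,\qquad
\partial_tf=-\frac n{2t}+\frac{\E|X-z|^2-\E|U-a|^2}{2t^2},\\
\nabla_{zz}^2f=\frac{\Cov(X)-tI}{t^2},\qquad\nabla_{aa}^2f=\frac{\Cov(U)+tI}{t^2},\qquad\nabla_{za}^2f=-\frac{\Cov(X,U)}{t^2}.
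\end{gather*}
Thus $f$ is uniformly convex in $a$. It has a unique minimizer $a(t,z)$, which is smooth by the implicit function theorem.
At $a=a(t,z)$ we have $\E U=a$, $\nabla g=\nabla_zf$ and $\partial_tg=\partial_tf$. Therefore
\[
\partial_tg=-\frac n{2t}+\frac{\Var(X)-\Var(U)}{2t^2}+\frac12|\nabla g|^2,\qquad
\nabla^2g=\nabla_{zz}^2f-\nabla^2_{za}f\,(\nabla^2_{aa}f)^{-1}\nabla^2_{az}f=\frac{S-I}t,
\]
where $S$ is the matrix \eqref{eq:LS} of the vector $(X/\sqrt t,U/\sqrt t)$.
If $\nabla^2g\le0$, then $S\le I$, and Lemma \ref{cov} gives $(\Var(X)-\Var(U))/t\le\tr S=n+t\Delta g$. This is \eqref{eq:sub}.

{\bf Step 2.} We show that $\limsup_j(g-g_0)(t_j,z_j)\le0$ for every sequence in $(0,1]\times\R^n$ that leaves all compact subsets of this set.
Choosing $a=u(z)$ and substituting $x=z+\sqrt t\,y$, we get $g-g_0\le\log(F/F_0)$, where
\begin{align*}
F(t,z)&:=\int\exp\left(\frac{|u(z+\sqrt ty)-u(z)|^2}{2t}\right)J(z+\sqrt ty)\,e^{W(z)-W(z+\sqrt ty)}d\gamma_n(y),\\
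F_0(t,z)&:=\int e^{W(z)-W(z+\sqrt ty)}d\gamma_n(y)\ge\int e^{-\ell|y|}d\gamma_n(y)>0.
\end{align*}
Both integrands are bounded by the $\gamma_n$-integrable function $\exp(\theta^2|y|^2/2+\ell|y|)$.
After passing to a subsequence, we are in one of two cases.

In the first case, $t_j\to0$ and $\nabla u(z_j)\to A$ for some matrix $A$. Since $\nabla u$ is uniformly continuous, dominated convergence gives $F_0(t_j,z_j)\to1$ and
\[
F(t_j,z_j)\to\sqrt{\det(I-A^\top A)}\int e^{|Ay|^2/2}d\gamma_n(y)=1.
\]
In the second case, $|z_j|\to\infty$. Since $u$ has compact support, for each fixed $y$ the two integrands agree when $j$ is large. Hence $(F-F_0)(t_j,z_j)\to0$.
In both cases $F/F_0\to1$.

{\bf Step 3.} Let $\varepsilon>0$, and suppose that $g-g_0-\varepsilon t$ is positive somewhere in $(0,1]\times\R^n$. By Step 2 it attains its supremum over this set. At a maximum point,
\[
\nabla g=\nabla g_0,\qquad\nabla^2g\le\nabla^2g_0\le0,\qquad\partial_t(g-g_0)\ge\varepsilon.
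\]
Then \eqref{eq:g0} and \eqref{eq:sub} give $\varepsilon\le\frac12\Delta(g-g_0)\le0$, a contradiction. Letting $\varepsilon\to0$, we obtain $g\le g_0$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

\begin{proof}
Dilating both measures by $\sqrt\kappa$ and replacing $u$ by $\sqrt\kappa\,u(\cdot/\sqrt\kappa)$, we may assume $\kappa=1$.
Write $m=e^{-W-|x|^2/2}\Lc^n$ with $W$ convex, and put
\[
\Dc(\rho,m):=2\Ent_m(\rho)+\int\Psi(\nabla u)\,d\rho-\Var_\rho(u).
\]
We first prove that $\Dc(\rho,m)\ge0$.

{\bf Step 1.} Suppose that $W$ and $u$ are as in Proposition \ref{maxp}, and let $a$ be the minimizer there.
The bounded function $h:=\frac12|u-a|^2-\frac12\Psi(\nabla u)$ satisfies $\int e^hdm\le1$.
By the Gibbs variational inequality, $\int h\,d\rho\le\Ent_m(\rho)+\log\int e^hdm\le\Ent_m(\rho)$.
Since $\Var_\rho(u)\le\int|u-a|^2d\rho$, we get $\Dc(\rho,m)\ge0$.

{\bf Step 2.} Let $W$ be general and $u$ as before.
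For large $j$, the functions $W_j(x):=\inf_y(W(y)+j|x-y|)$ are finite, convex and Lipschitz, and they increase to $W$.
Hence $c_j:=\int e^{-W_j-|x|^2/2}dx\to1$.
The probability measures $m^{(j)}:=c_j^{-1}e^{-W_j-|x|^2/2}\Lc^n$ satisfy $\Ent_{m^{(j)}}(\rho)\le\Ent_m(\rho)+\log c_j$. So Step 1 gives $\Dc(\rho,m)\ge0$.

{\bf Step 3.} Let $u$ be any $1$-Lipschitz map. We may assume $u(0)=0$. Fix $\theta\in(0,1)$.
The map $\pi_j(x):=\min\{|x|,(2j-|x|)_+\}\,x/|x|$ is $1$-Lipschitz. It is the identity for $|x|\le j$ and vanishes for $|x|\ge2j$.
Let $u_j$ be the convolution of $\theta u\circ\pi_j$ with a standard mollifier of radius $1/j$.
Then $u_j\in C_c^\infty$, $\|\nabla u_j\|\le\theta$ and $|u_j(x)|\le|x|+1$. Moreover $u_j\to\theta u$ everywhere and $\nabla u_j\to\theta\nabla u$ almost everywhere.
Step 2 and dominated convergence give
\[
\theta^2\Var_\rho(u)\le2\Ent_m(\rho)+\int\Psi(\theta\nabla u)\,d\rho\le2\Ent_m(\rho)+\int\Psi(\nabla u)\,d\rho.
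\]
Letting $\theta\to1$, we obtain $\Dc(\rho,m)\ge0$.

{\bf Step 4.} For every $v\in\R^n$,
\begin{equation}\label{eq:Dtilt}
\Dc(\rho,m)=\Dc(\rho,m_v)+2\inn v{\bary(\rho)}-2\Lambda(v).
\end{equation}
Take $v=\bary(\rho)-\bary(m)$. Lemma \ref{tilt}(1) and Step 3, applied to $m_v$, yield
\begin{equation}\label{eq:Dv}
\Dc(\rho,m)\ge\Dc(\rho,m_v)+|v|^2\ge|v|^2.
\end{equation}
This is \eqref{eq:key}.
\end{proof}

\subsection{The case of equality}

\begin{Prop}\label{keyeq}
Let $\kappa=1$, put $E:=E_m$, and write $m=\gamma(c,I)\otimes m'$ as in Lemma \ref{tilt}. Suppose that equality holds in \eqref{eq:key}.
Then there is a $k\times n$ matrix $A$, with $\|A\|<1$ and $A=0$ on $E^\perp$, such that $u(x)-Ax$ is constant $\rho$-a.e.\ and
\[
\rho=\gamma\left(b,(I-A^\top A)^{-1}|_E\right)\otimes m'\qquad\text{for some }b\in E.
\]
\end{Prop}

\begin{proof}
Both inequalities in \eqref{eq:Dv} are equalities. So $\Dc(\rho,m_v)=0$, and $v\in E$ by Lemma \ref{tilt}(1). Hence $m_v$ is the translate of $m$ by $v$.
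Replacing $m$ by $m_v$, we may assume that
\[
\Dc(\rho,m)=0,\qquad\bary(\rho)=\bary(m).
\]
Let $X\sim\rho$ and $U:=u(X)$, and define $L$, $S$ and $Y$ by \eqref{eq:LS}.

{\bf Step 1.} For $s>0$, the probability measure proportional to $e^{(1-s)|x|^2/2}m$ is $s$-log-concave. Theorem \ref{key} for this measure gives
\[
s\Var(U)\le2\Ent_m(\rho)+(s-1)\E|X|^2+2\log\int e^{(1-s)|x|^2/2}dm+\int\Psi(\nabla u)\,d\rho.
\]
Equality holds at $s=1$, so the derivatives of the two sides agree there. Since the barycenters coincide, this says that
\begin{equation}\label{eq:first}
\Var(X)-\Var(U)=\tr\Cov(m).
\end{equation}

{\bf Step 2.} Let $h$ be bounded with $\int h\,d\rho=0$, and put $\rho_\varepsilon:=(1+\varepsilon h)\rho$ for small $\varepsilon\in\R$. We write $h$ also for $h(X)$.
From $\Ent_m(\rho_\varepsilon)=\int\log(d\rho/dm)\,d\rho_\varepsilon+\Ent_\rho(\rho_\varepsilon)$ we obtain
\[
\Dc(\rho_\varepsilon,m)=\alpha\varepsilon+\varepsilon^2\left(\E h^2+|\E[hU]|^2\right)+o(\varepsilon^2)
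\]
for some $\alpha\in\R$. Since $\Dc\ge0$, we have $\alpha=0$.
Now let $v\in\R^n$ be arbitrary, and expand the inequality $\Dc(\rho_\varepsilon,m_{\varepsilon v})\ge0$ using \eqref{eq:Dtilt}. The terms of first order cancel, and those of second order give
\[
\E h^2+|\E[hU]|^2-2\inn v{\E[hX]}+\inn{\Cov(m)v}v\ge0.
\]
By density, this holds for all $h\in L^2(\rho)$ with mean zero. Take $h=\inn{Y-\E Y}v$.
By \eqref{eq:Sid}, $\E h^2+|\E[hU]|^2=\inn{Sv}v$ and $\E[hX]=Sv$. Therefore $S\le\Cov(m)\le I$.

{\bf Step 3.} By \eqref{eq:first}, Lemma \ref{cov} and Step 2,
\[
\tr\Cov(m)=\Var(X)-\Var(U)\le\tr S\le\tr\Cov(m).
\]
So $S=\Cov(m)$, and equality holds in Lemma \ref{cov}. Thus the range of $L$ lies in $E$. The matrix $A:=L^\top$ vanishes on $E^\perp$ and has norm less than $1$, and $u(x)-Ax$ is constant $\rho$-a.e. In particular, $\nabla u=A$ $\rho$-a.e.

The measure $\tilde\rho:=\sqrt{\det(I-A^\top A)}\,e^{|A(x-\bary(m))|^2/2}\,m$ is a probability measure of the asserted product form, and
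\[
2\Ent_{\tilde\rho}(\rho)=2\Ent_m(\rho)+\Psi(A)-\Var(AX)=\Dc(\rho,m)=0.
\]
Hence $\rho=\tilde\rho$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Optimal couplings as Lipschitz graphs}\label{sec:graph}

Fix the weights $\lambda_i$. For $x=(x_1,\dots,x_N)\in(\R^n)^N$, put
\[
w:=\sum_i\lambda_i(1-\lambda_i),\qquad p_i:=\frac{\lambda_i(1-\lambda_i)}w,\qquad Px:=\sum_ip_ix_i,\qquad q(x):=\frac1w\sum_{i\ne j}\lambda_i\lambda_j\inn{x_i}{x_j}.
\]
When $N=2$, we have $Px=(x_1+x_2)/2$ and $q(x)=\inn{x_1}{x_2}$, and the map $Q$ below can be taken as $Qx=(x_1-x_2)/2$.

\begin{Lem}\label{form}
Let $k:=n(N-1)$. There is a linear map $Q:(\R^n)^N\to\R^k$, whose kernel is the diagonal $\{x_1=\dots=x_N\}$, such that
\[
q(x)=|Px|^2-|Qx|^2.
\]
In particular, $(P,Q)$ is a linear isomorphism onto $\R^n\times\R^k$.
\end{Lem}

\begin{proof}
Put $d_i:=x_i-Px$. Since $\sum_ip_id_i=0$, we have $q(x)=|Px|^2+q(d)$ and $\sum_i\lambda_id_i=\sum_i\lambda_i^2d_i$.
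By the Cauchy-Schwarz inequality and $\sum_i\lambda_i^2=1-w$,
\[
wq(d)=\Big|\sum_i\lambda_i^2d_i\Big|^2-\sum_i\lambda_i^2|d_i|^2\le-w\sum_i\lambda_i^2|d_i|^2.
\]
So $|Px|^2-q(x)$ is a nonnegative quadratic form that vanishes exactly on the diagonal.
\end{proof}

For equal weights, the next lemma is the determinant inequality of \cite[Section 3]{CLXX}.

\begin{Lem}\label{det}
Let $S_1,\dots,S_N$ be positive definite symmetric matrices with $\sum_i\lambda_iS_i=I$, and let $G:=w^{-1}\sum_{i\ne j}\lambda_i\lambda_jS_iS_j$. Then $G$ is positive definite and
\[
\log\det G\ge2\sum_ip_i\log\det S_i.
\]
If $N\ge3$, equality implies $S_1=\dots=S_N=I$.
\end{Lem}

\begin{proof}
The matrix $S_i':=(1-\lambda_i)^{-1}\sum_{j\ne i}\lambda_jS_j=(1-\lambda_i)^{-1}(I-\lambda_iS_i)$ is positive definite and commutes with $S_i$. Hence $G=\sum_ip_iS_iS_i'$ is a convex combination of positive definite matrices.
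Using the concavity of $\log\det$ twice,
\[
\log\det G\ge\sum_ip_i(\log\det S_i+\log\det S_i')\ge\sum_ip_i\log\det S_i+\sum_{i\ne j}\frac{\lambda_i\lambda_j}w\log\det S_j,
\]
and the last sum equals $\sum_jp_j\log\det S_j$.
By strict concavity, equality forces, for each $i$, all $S_j$ with $j\ne i$ to coincide. For $N\ge3$ all the matrices are then equal, hence equal to $I$.
\end{proof}

\begin{Prop}\label{graph}
Let $\mu_1,\dots,\mu_N\in P_2(\R^n)$ have finite entropy, let $X$ be an optimal coupling, and let $\rho$ be the law of $Z:=PX$.
Then $\rho$ has finite entropy, and there is a $1$-Lipschitz map $u:\R^n\to\R^k$ such that $QX=u(Z)$ almost surely and
\begin{equation}\label{eq:graph}
\Ent(\rho)+\frac12\int\Psi(\nabla u)\,d\rho\le\sum_ip_i\Ent(\mu_i).
\end{equation}
\end{Prop}

\begin{proof}
Let $T_i$ be as in Lemma \ref{structure}. The closed set $K:=\{z\mid\sum_i\lambda_iT_i(z)=z\}$ contains $\bar X$ almost surely.
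With $\delta:=\min_ip_i/\lambda_i>0$, define
\[
R(z):=\delta z+\sum_i(p_i-\delta\lambda_i)T_i(z).
\]
This map is Lipschitz and is the gradient of a $\delta$-convex function, so it is a bi-Lipschitz bijection of $\R^n$.
On $K$ it equals $\sum_ip_iT_i$, and thus $Z=R(\bar X)$.
The Lipschitz maps $H_i:=T_i\circ R^{-1}$ satisfy $X_i=H_i(Z)$. With $H:=(H_1,\dots,H_N)$, we have $PH(y)=y$ for $y\in R(K)$.

Let $y=R(z)$ and $y'=R(z')$ with $z,z'\in K$, and put $\xi_i:=T_i(z)-T_i(z')$. Since $\sum_j\lambda_j\xi_j=z-z'$, inequality \eqref{eq:coco} gives
\[
wq(\xi)=\sum_i\lambda_i\inn{\xi_i}{z-z'-\lambda_i\xi_i}\ge0.
\]
By Lemma \ref{form}, this means $|QH(y)-QH(y')|\le|y-y'|$. Kirszbraun's theorem extends the restriction of $QH$ to $R(K)$ to a $1$-Lipschitz map $u$ on $\R^n$. Clearly $u(Z)=QX$.

By Lemma \ref{change}, $\rho$ has finite entropy and
\begin{equation}\label{eq:cv}
\Ent(\rho)-\int\log|\det\nabla H_i|\,d\rho\le\Ent(\mu_i).
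\end{equation}
In particular $\rho$ is absolutely continuous, and so is the law of $\bar X=R^{-1}(Z)$.
Hence the following statements hold for $\rho$-a.e.\ $y$, with $z=R^{-1}(y)$.
The matrices $S_i:=\nabla T_i(z)$ exist, are symmetric and nonnegative, and satisfy $\sum_i\lambda_iS_i=I$.
The matrix $B:=\nabla R(z)^{-1}$ is symmetric and positive definite, and
\begin{equation}\label{eq:SB}
\nabla H_i(y)=S_iB,\qquad P\nabla H(y)=I,\qquad Q\nabla H(y)=\nabla u(y).
\end{equation}
Also $\det\nabla H_i(y)\ne0$, so each $S_i$ is positive definite.
For $\eta\in\R^n$, Lemma \ref{form} now gives $|\eta|^2-|\nabla u(y)\eta|^2=q(S_1B\eta,\dots,S_NB\eta)$. With $G$ as in Lemma \ref{det}, this reads
\begin{equation}\label{eq:BGB}
I-\nabla u^\top\nabla u=BGB.
\end{equation}
Therefore Lemma \ref{det} yields
\[
-\frac12\Psi(\nabla u)=\log\det B+\frac12\log\det G\ge\sum_ip_i\log\det\nabla H_i.
\]
Averaging \eqref{eq:cv} with the weights $p_i$ proves \eqref{eq:graph}.
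\end{proof}

\subsection{Proof of the inequalities}

Our three inequalities all follow from the next one.

\begin{Thm}\label{master}
Let $m=e^{-V}\Lc^n$ be $\kappa$-log-concave, and let $\mu_i$ and $X$ be as in Proposition \ref{graph}. Put $b_i:=\bary(\mu_i)-\bary(m)$ and $b:=(b_1,\dots,b_N)$. Then
\begin{equation}\label{eq:master}
\frac\kappa2\left(\E|QX|^2+q(b)\right)\le\sum_ip_i\Ent(\mu_i)+\E V(PX).
\end{equation}
\end{Thm}

\begin{proof}
We may assume $\E V(PX)<\infty$. Let $\rho$ and $u$ be given by Proposition \ref{graph}. Then $\Ent_m(\rho)=\Ent(\rho)+\E V(PX)$ is finite.
Since $Q$ vanishes on the diagonal, $\E QX=Qb$. Also $\bary(\rho)-\bary(m)=Pb$. Hence
\[
\Var_\rho(u)+|\bary(\rho)-\bary(m)|^2=\E|QX|^2-|Qb|^2+|Pb|^2=\E|QX|^2+q(b).
\]
By Theorem \ref{key}, the left hand side of \eqref{eq:master} is at most $\Ent(\rho)+\E V(PX)+\frac12\int\Psi(\nabla u)\,d\rho$. It remains to apply \eqref{eq:graph}.
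\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
Apply Theorem \ref{master} to the pair $(\mu_0,\mu_1)$. Then $PX\sim\mu_{1/2}$ and $\E|QX|^2=W_2^2(\mu_0,\mu_1)/4$. We have $q(b)\ge0$ because the two barycenters coincide. Finally, $\E V(PX)=\Ent_m(\mu_{1/2})-\Ent(\mu_{1/2})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:MT1}, \eqref{eq:MT2} and Corollary \ref{MC}]
We may assume that all $\Ent_m(\mu_i)$ are finite. The $\kappa$-convexity of $V$ gives
\[
V(PX)\le\sum_ip_iV(X_i)-\frac\kappa2\Big(\sum_ip_i|X_i|^2-|PX|^2\Big).
\]
Inserting this in \eqref{eq:master} and using Lemma \ref{form}, we obtain
\[
\frac\kappa2\Big(\E\Big[\sum_ip_i|X_i|^2-q(X)\Big]+q(b)\Big)\le\sum_ip_i\Ent_m(\mu_i).
\]
By \eqref{eq:mm} and \eqref{eq:cost}, the expectation equals $\Bc_\lambda(\mu_1,\dots,\mu_N)/w$. Multiplying by $w/\kappa$ gives \eqref{eq:MT2}.
For $N=2$, division by $\lambda_1\lambda_2$ gives \eqref{eq:MT1}.
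In both cases of Corollary \ref{MC}, the inner product in \eqref{eq:MT1} is nonnegative.
\end{proof}

\subsection{The cases of equality in Theorems \ref{MT1} and \ref{MT2}}

\begin{proof}
We treat \eqref{eq:MT2} for all $N\ge2$. By scaling we may assume $\kappa=1$. Call the right hand side of \eqref{eq:MT2} minus the left hand side the {\it deficit}.

We begin with three observations.
\begin{description}
\item{(a)} If $m$ and all $\mu_i$ are products with respect to the same orthogonal decomposition, then the deficit is the sum of the deficits of the two factors. For $\Bc_\lambda$ this follows from \eqref{eq:mm}, and for the other terms it is clear.
\item{(b)} If each $\mu_i$ is the translate of $m$ by a vector $c_i$, then $\Bc_\lambda=\sum_i\lambda_i|c_i-\bar c|^2$. By \eqref{eq:cost}, the deficit is
\[
\sum_i\lambda_i(1-\lambda_i)\left(\Ent_m(\mu_i)-\tfrac12|c_i|^2\right).
\]
It vanishes if $m=\gamma(c,I)$.
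\item{(c)} The deficit vanishes if $N=2$, $m=\gamma(c,I)$, $\mu_1=\gamma(a_1,\Sigma)$ and $\mu_2=\gamma(a_2,\Sigma^{-1})$. Indeed,
\begin{align*}
W_2^2(\mu_1,\mu_2)&=|a_1-a_2|^2+\tr(\Sigma+\Sigma^{-1}-2I),\\
2\Ent_m(\mu_1)+2\Ent_m(\mu_2)&=|a_1-c|^2+|a_2-c|^2+\tr(\Sigma+\Sigma^{-1}-2I).
\end{align*}
\end{description}
These show that equality holds for the measures listed in the two theorems.

Conversely, suppose that equality holds. Then all entropies are finite. In the notation of Proposition \ref{graph}, equality holds in \eqref{eq:key} for $(\rho,u)$, and in Lemma \ref{det} at $\rho$-a.e.\ point.
Let $E$, $m'$ and $A$ be given by Proposition \ref{keyeq}.
Then $QX-AZ$ is almost surely constant. Inverting the isomorphism $(P,Q)$, we get
\[
X_i=M_iZ+c_i
\]
for some matrices $M_i$ and vectors $c_i$. Since $(P,Q)^{-1}(z,0)=(z,\dots,z)$ and $A=0$ on $E^\perp$, each $M_i$ is the identity on $E^\perp$.

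By \eqref{eq:SB}, $S_iB=M_i$ $\rho$-a.e. Hence $B=\sum_i\lambda_iM_i$ and $S_i=M_iB^{-1}$ are constant, and they are the identity on $E^\perp$. Being symmetric, they preserve $E$, and so does $M_i$.
The description of $\rho$ in Proposition \ref{keyeq} and \eqref{eq:BGB} now give
\[
\mu_i=\gamma(a_i,\Sigma_i)\otimes m_i',\qquad\Sigma_i=M_i(BGB)^{-1}M_i^\top|_E=S_iG^{-1}S_i|_E,
\]
where $m_i'$ is the translate of $m'$ by some $c_i'\in E^\perp$.
If $N\ge3$, then $S_i=I$ by Lemma \ref{det}, so $\Sigma_i=I$.
If $N=2$, then $S_1$ and $S_2$ commute and $G=S_1S_2$, so $\Sigma_1=S_1S_2^{-1}|_E=\Sigma_2^{-1}$.

It remains to show that $m_i'=m'$. By (a), (b) and (c),
\[
\sum_i\lambda_i(1-\lambda_i)\left(\Ent_{m'}(m_i')-\tfrac12|c_i'|^2\right)=0.
\]
Each term is nonnegative by Theorem \ref{key} with $u=0$, so each term vanishes. Since $E_{m'}=\{0\}$, Proposition \ref{keyeq} with $u=0$ gives $m_i'=m'$.
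\end{proof}

\section{Applications to convex geometry}

The two applications below were obtained in \cite[Section 6]{T} on the real line, with a different correction term when $m$ is not Gaussian. We prove them in every dimension.

\subsection{Concentration of measures}

For a Borel set $A$ with $m(A)>0$, put $\bary_m(A):=m(A)^{-1}\int_Ax\,dm$. Let $d(A,B)$ denote the distance between two sets, and let $A_r:=\{x\mid d(\{x\},A)\le r\}$.

\begin{Thm}
Let $m$ be $\kappa$-log-concave, and let $A,B\subset\R^n$ be Borel sets of positive measure. Then
\[
m(A)m(B)\le\exp\left(-\frac\kappa2d(A,B)^2-\kappa\inn{\bary_m(A)-\bary(m)}{\bary_m(B)-\bary(m)}\right).
\]
In particular, if $\bary_m(A)=\bary(m)$, then $1-m(A_r)\le m(A)^{-1}e^{-\kappa r^2/2}$ for all $r>0$.
\end{Thm}

\begin{proof}
We use Marton's argument. The normalized restrictions of $m$ to $A$ and $B$ have relative entropies $-\log m(A)$ and $-\log m(B)$, and their Wasserstein distance is at least $d(A,B)$. So the first claim follows from Theorem \ref{MT1}.
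For the second, take $B=\R^n\setminus A_r$ if this set has positive measure; otherwise there is nothing to prove.
\end{proof}

Without the condition on the barycenter, \eqref{eq:C} with $C=2/\kappa$ gives only the exponent $\kappa r^2/4$.

\subsection{The Blaschke-Santal\'o inequality}

For a nonnegative function $f$ with $0<\int(1+|x|)f\,dx<\infty$, write $\bary(f):=\int xf\,dx/\int f\,dx$. We keep the notation $p_i$, $P$ and $q$ of Section \ref{sec:graph}.

\begin{Thm}\label{BS}
Let $h:\R^n\to[0,\infty)$ be log-concave and not almost everywhere zero. Let $f_1,\dots,f_N\ge0$ be Borel functions with $0<\int(1+|x|)f_i\,dx<\infty$, and suppose that
\[
\prod_if_i(x_i)^{p_i}\le h(Px)\,e^{-q(x)/2}\qquad\text{for all }x\in(\R^n)^N.
\]
Then, with $b_i:=\bary(f_i)-\bary(he^{-|\cdot|^2/2})$,
\[
\prod_i\left(\int f_i\,dx\right)^{p_i}\le e^{-q(b)/2}\int h(x)e^{-|x|^2/2}dx.
\]
\end{Thm}

\begin{proof}
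We may replace $h$ by its upper semicontinuous envelope, which is at least $h$ and equals $h$ almost everywhere.
The truncations $\min\{f_i,j\}\mathbf 1_{\{|x|\le j\}}$ satisfy the hypothesis, and their integrals and barycenters converge to those of $f_i$. So we may also assume that each $f_i$ is bounded with compact support.

Let $\mu_i$ be the probability measure with density proportional to $f_i$, and let $X$ be an optimal coupling.
Put $c:=\int he^{-|x|^2/2}dx$ and $V:=|x|^2/2-\log h+\log c$. Then $m:=e^{-V}\Lc^n$ is $1$-log-concave. By Lemma \ref{form}, the hypothesis says that
\[
\sum_ip_i\log f_i(X_i)\le\log c+\tfrac12|QX|^2-V(PX).
\]
Since $\E\log f_i(X_i)=\Ent(\mu_i)+\log\int f_i\,dx$ is finite, taking expectations gives
\[
\sum_ip_i\log\int f_i\,dx\le\log c+\tfrac12\E|QX|^2-\E V(PX)-\sum_ip_i\Ent(\mu_i).
\]
By Theorem \ref{master}, the right hand side is at most $\log c-q(b)/2$.
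\end{proof}

For $h=1$, this is the many-function inequality of Courtade and Wang \cite{CW}. For two functions we obtain the following.

\begin{Cor}\label{Klartag}
Let $h$ be as in Theorem \ref{BS}, and put $z:=\bary(he^{-|\cdot|^2/2})$. Let $f,g\ge0$ be Borel functions such that $f(x)g(y)\le e^{-\inn xy}$ for all $x,y\in\R^n$, and such that $\bary(fh)$ and $\bary(gh)$ are defined. Then
\[
\int fh\,dx\int gh\,dx\le e^{-\inn{\bary(fh)-z}{\bary(gh)-z}}\left(\int h(x)e^{-|x|^2/2}dx\right)^2.
\]
\end{Cor}

\begin{proof}
Apply Theorem \ref{BS} with $N=2$ to $fh$ and $gh$, using $h(x)h(y)\le h((x+y)/2)^2$.
\end{proof}

The exponential factor equals $1$ as soon as $\bary(fh)=z$.
When $f$, $g$ and $h$ are even, Corollary \ref{Klartag} is Klartag's inequality \cite{K}.
When $h=1$ and $\bary(f)=0$, it is the functional Santal\'o inequality of Artstein-Avidan, Klartag and Milman \cite{AKM}, in the form given by Lehec \cite{L}.

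\end{document}
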